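# Continuum limit of the Complex Langevin roton gap for a dipolar Bose condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complex Langevin (CL) simulations by Heinen et al. place the roton gap of an erbium condensate between the predictions of the Gross-Pitaevskii equation (GPE) and of its extension (eGPE) by the Lee-Huang-Yang (LHY) term. These simulations use a single spatial lattice spacing. We derive the relation between the lattice and continuum theories at LHY order, for an arbitrary smooth trap and at nonzero temperature. Even with a calibrated scattering length, the lattice produces an attractive three-body interaction and a gradient term, both linear in the spacing. For the momentum-space dipolar kernel, at the spacing used and at typical densities, the three-body term removes about 30% of the LHY stiffness. We construct an improved action whose error at this order is quadratic in the spacing, with no additional lattice sites or Fourier transforms. For a dense slab we also obtain the roton threshold beyond the local density approximation. It lies between the GPE and eGPE values, but approaches the latter in the dense continuum limit. All results are analytical.

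## I. Introduction

A confined Bose condensate with strong dipolar interactions has a roton mode, whose gap closes as the scattering length $a$ is lowered [1–3]. The gap results from a near cancellation of mean-field energies and is therefore sensitive to quantum fluctuations. These are usually included through the LHY energy [4] in a local density approximation (LDA), which gives the eGPE [5]. Bragg spectroscopy on erbium found a softer roton than the eGPE predicts [3].

Heinen, Kirkby, Chomaz and Gasenzer [6] addressed this discrepancy with CL simulations at experimental atom numbers. Near the instability their gap lies between the GPE and eGPE results, which they interpret as a failure of the eGPE. They match the bare coupling to $a$ through the Born series and work at a spacing $\delta_s=0.12\,\mu$m. To our knowledge, no continuum limit of this computation has been reported.

Cancelling lattice errors by local counterterms is Symanzik's idea [7], which was applied to the classical-field description of the Bose transition in Ref. [8]. For contact interactions, Bogoliubov theory on a grid [9], the effective range and three-body coupling of lattice models [10], and nonuniversal $n^3$ terms in the energy [11,12] are known. The LHY energy of dipoles in a physical optical lattice was studied in Ref. [13]. More recent work improves the imaginary-time discretization of CL [14] and matches cutoff-dependent couplings in the Wigner representation [15]. These works do not give the continuum limit of a trapped dipolar simulation.

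In this work, we determine the complete leading lattice error of the one-loop free energy functional, including the effect of discrete imaginary time. We then show how to remove it from the roton gap.

## II. System

We set $\hbar=m=k_B=1$. The atoms have kinetic energy $t=q^2/2$, move in a trap $U(\mathbf r)$, and interact through

$$
V(\mathbf q)=g\,[1+\varepsilon_{dd}(3u^2-1)],\qquad u=q_z/q,\tag{1}
$$

with $g=4\pi a$ and $\varepsilon_{dd}=a_{dd}/a$. We write $v=nV$ and $\int_q=\int d^3q/(2\pi)^3$. Angular averages are denoted by $\langle\cdots\rangle$.

Following Ref. [6], we use the lattice action

$$
S_L=\delta_s^3\sum_{i,\mathbf j}\Big\{\bar\psi_{i+1}(\psi_{i+1}-\psi_i)+\delta_\tau\Big[\bar\psi_{i+1}(\hat t+U-\mu)\psi_i+\tfrac12 n_i(\hat V+\delta g)n_i\Big]\Big\}.\tag{2}
$$

Here $i$ labels time slices, $\mathbf j$ labels sites, and $n_i=\bar\psi_{i+1}\psi_i$. The operators $\hat t$ and $\hat V$ multiply by $t$ and $V$ in the Brillouin zone $B=[-\pi/\delta_s,\pi/\delta_s]^3$. We keep $\sigma=\delta_\tau/\delta_s^2<4/(3\pi^2)$ fixed, so that $\delta_\tau t<2$. Reference [6] has $\sigma=0.1$. Matching the scattering length at second Born order requires [6]

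$$
\delta g=\int_{q\in B}V^2G,\qquad G=\frac{1}{t\,(2-\delta_\tau t)}.\tag{3}
$$

Let $F[n]$ be the free energy as a functional of the total density, and let $\mathcal H=\delta^2F/\delta n\,\delta n$ be its Hessian. The static response $\chi$ at the roton momentum $k\mathbf e_y$ defines the gap:

$$
\omega_{\rm rot}^2=\frac{Nk^2}{\chi},\qquad \chi=\int d^3r\,e^{-iky}\,\mathcal H^{-1}e^{iky}.\tag{4}
$$

For a single excitation branch, as assumed in Ref. [6], the f-sum rule makes this equal to the gap from the Feynman relation. In a simulation, $\chi$ is the density correlator at zero Matsubara frequency.

## III. Lattice matching

Consider a mean-field stable profile $n(\mathbf r)$ that is smooth on the scale $\delta_s$, with $gn,\,T\ll\delta_s^{-2}$. Our main result, derived in App. A, is that through one loop the lattice and continuum functionals obey

$$
F_L[n]=F[n]-\int d^3r\,\Big[\kappa_3n^3+\sum_{\alpha=x,y,z}\kappa_\alpha(\partial_\alpha n)^2\Big]+O(\delta_s^2).\tag{5}
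$$

The coefficients are proportional to $\delta_s$ and independent of the trap and the temperature. The $\kappa_\alpha$ are given in Eq. (A6), and

$$
\kappa_3=\int_{q\notin B}\frac{V^3}{q^4}+\frac{\delta_\tau^2}{16}\int_{q\in B}\frac{V^3}{(1-\delta_\tau t/2)^2}.\tag{6}
$$

Equation (5) makes no use of the LDA or the Thomas-Fermi approximation, and it holds for $\varepsilon_{dd}>1$.

Both terms in Eq. (6) are positive for $0\le\varepsilon_{dd}\le6$ (App. B). With $\theta=\arctan(1/\sqrt2)/\sqrt2$, the first is

$$
\begin{aligned}
\kappa_3\big|_{\delta_\tau=0}&=\frac{3g^3\delta_s}{\pi^4}\Big[\theta+\frac{39\theta+1}{16}\varepsilon_{dd}^2+\frac{357\theta+19}{768}\varepsilon_{dd}^3\Big]\\
&=g^3\delta_s\,\big[0.01340+0.03460\,\varepsilon_{dd}^2+0.00699\,\varepsilon_{dd}^3\big].
\end{aligned}\tag{7}
$$

The lattice thus adds a three-body *attraction*. It arises because the LHY integral converges only as the inverse of the momentum cutoff. Calibrating $a$ cannot remove it, since it vanishes for two atoms. Running the eGPE on the same grid does not reveal it either, since that equation contains the continuum LHY term by construction.

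At fixed profile, Eqs. (4) and (5) give the error of the gap,

$$
\delta(\omega_{\rm rot}^2)=-\frac{Nk^2}{\chi^2}\int d^3r\,\Big[6\kappa_3\,n|\varphi|^2+2\sum_\alpha\kappa_\alpha|\partial_\alpha\varphi|^2\Big],\tag{8}
$$

with $\varphi=\mathcal H^{-1}e^{iky}$. The first term always softens the roton. The second is of relative order $k^2/gn$. The same terms in Eq. (5) also change the equilibrium profile.

## IV. Improved action

All these errors cancel at order $\delta_s$ for the action

$$
S_{\rm imp}=S_L+\delta_s^3\delta_\tau\sum_{i,\mathbf j}\Big[\kappa_3n_i^3+\sum_\alpha\kappa_\alpha(\partial_\alpha n_i)^2\Big].\tag{9}
$$

Indeed, the added terms are of one-loop order, so at this order they contribute to $F_L$ only through their saddle-point value. This value is the negative of the correction in Eq. (5). Hence $F_{\rm imp}=F+O(\delta_s^2)$. The profile, the response and the gap (4) all follow from $F$, and their one-loop errors become $O(\delta_s^2)$.

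The action remains polynomial, and the Langevin equations change in two places:

1. The mean-field potential acquires the local term $3\kappa_3n_i^2$.
2. The stored kernel becomes $V(\mathbf q)+2\sum_\alpha\kappa_\alpha q_\alpha^2$. This kernel should also be used in the Born series.

## V. Results

### A. Loss of LHY stiffness

In the eGPE, fluctuations add to $\mathcal H$ the local stiffness

$$
K=\frac{2}{\pi^2}\,g^{5/2}\sqrt n\;{\rm Re}\,\mathcal Q_5,\qquad \mathcal Q_5=\big\langle(V/g)^{5/2}\big\rangle .\tag{10}
$$

Let $K_L$ be its lattice counterpart and $\ell=\delta_s\sqrt{gn}$. For $\delta_\tau\to0$ we can sum all orders in $\ell$ (App. C), with the result

$$
\rho(y_*)\le\frac{K-K_L}{6\kappa_3n}\le1,\qquad \rho(y)=\frac23\Big[\frac1{\sqrt{1+y}}+\frac1{1+\sqrt{1+y}}\Big],\tag{11}
$$

where $y_*=4(1+2\varepsilon_{dd})\ell^2/\pi^2$. These bounds are exact for $\varepsilon_{dd}\le1$. For the parameters used below, the lower one must be reduced by less than $10^{-3}$.

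For $a=48\,a_0$ and $a_{dd}=65.5\,a_0$, we have $\kappa_3=0.0956\,g^3\delta_s$ and ${\rm Re}\,\mathcal Q_5=3.995$. Therefore $6\kappa_3n/K=0.708\,\ell$. Table I lists the resulting bounds.

**Table I.** LHY stiffness and the part lost on a lattice with $\delta_s=0.12\,\mu$m, for kernel (1) and $\delta_\tau\to0$. Dividing a stiffness by $4\pi$ expresses it as an equivalent change of $a$. Intervals are rounded outwards.

| $n$ ($10^{20}\,{\rm m}^{-3}$) | $\ell$ | $K/4\pi$ ($a_0$) | $1-K_L/K$ | $(K-K_L)/4\pi$ ($a_0$) |
|---|---|---|---|---|
| 3 | 0.371 | 3.8 | 0.24–0.27 | 0.9–1.1 |
| 4.5 | 0.455 | 4.7 | 0.28–0.33 | 1.3–1.6 |
| 6 | 0.525 | 5.4 | 0.32–0.38 | 1.7–2.1 |
| 9 | 0.643 | 6.6 | 0.37–0.46 | 2.4–3.1 |

At $n=4.5\times10^{20}\,{\rm m}^{-3}$, the improved action reduces the error in the local stiffness from more than 28% of $K$ to at most 3.5%. The leading remainder due to the time step adds about 1% at $\sigma=0.1$ (App. C). Reducing a linear error eightfold by refining the lattice would instead require $8^5\approx3\times10^4$ times as many space-time sites.

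### B. Roton threshold in a dense slab

To compare the lattice error with a physical failure of the LDA, we take $T=0$ and $U=\omega_z^2z^2/2$, with peak density $n_0$ and $\eta=\omega_z/gn_0\ll1$. The roton then softens at $\varepsilon_{dd}-1=O(\eta)$ [1].

Let $\mathcal F$ be the one-loop shift of the threshold divided by the shift predicted by the eGPE. Thus $\mathcal F=0$ for the GPE and $\mathcal F=1$ for the eGPE. The threshold is defined by linear extrapolation of the lowest eigenvalue of $\mathcal H$ from outside the critical region. For $\delta_\tau\to0$, App. D gives

$$
\mathcal F=1-0.008\,\eta-0.59\,\ell+O(\eta^2\ln\eta,\ \eta\ell,\ \ell^3),\tag{12}
$$

with $\ell=\delta_s\sqrt{gn_0}$. The two constants are Ritz estimates of exact integrals, whose signs do not depend on that approximation.

The threshold therefore lies between the GPE and eGPE values, which is the ordering found numerically in Ref. [6]. However, the physical deviation vanishes as $\eta\to0$, whereas the lattice deviation remains. At $n_0=4.5\times10^{20}\,{\rm m}^{-3}$ and $\omega_z=2\pi\times256\,$Hz, erbium has $\eta=0.29$. The two displayed corrections are then $0.002$ and $0.27$.

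### C. Comparison with the erbium simulations

This subsection gives estimates, since we have not solved the problem in the experimental trap.

The cloud of Ref. [6] extends over about half of a $48\times384\times64$ lattice in each direction. A parabolic profile of that size with $N=2.4\times10^4$ has a peak density of $4.5\times10^{20}\,{\rm m}^{-3}$. The temperature of 50 nK is 5% of $\pi^2/2\delta_s^2$, as Eq. (5) requires.

For densities of $(3\text{–}6)\times10^{20}\,{\rm m}^{-3}$, Table I indicates that the lattice raises the critical scattering length by $1$–$2\,a_0$. This exceeds the half-width of the reported interval $47.5\le a_{\rm crit}/a_0\le48.5$, and it suggests a continuum value of $46$–$47\,a_0$. The error is directed from the eGPE towards the GPE. Its effect on the gap grows as $1/\omega_{\rm rot}$, in line with the deviation seen in Ref. [6].

Four limitations apply:

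- **Kernel.** Reference [6] calibrates its coupling with kernel (1), but its App. A writes the simulated kernel as a real-space lattice sum. Our matching also covers that case (App. A 3), with different constants that we have not evaluated. Table I applies to kernel (1).
- **Mean-field instability.** The coefficients $\kappa$ come from stable modes near the cutoff. Using them beyond the mean-field threshold involves the same resummation as using the LHY term there.
- **Higher loops.** Two-loop corrections to the coefficients are of relative order $a_{dd}/\delta_s$ and are not computed.
- **Physical deviations.** The erbium cloud is not a dense slab, and the coefficient of $\eta$ in Eq. (12) is accidentally small. Higher gradients, thermal fluctuations [16] and two-loop terms [17] may still produce real deviations from the eGPE.

## VI. Conclusions

We have derived the leading lattice error of CL simulations of trapped dipolar condensates at LHY order, together with an action that removes it. The error is linear in the spacing and is dominated by a three-body attraction. For the momentum-space kernel, it amounts to about a third of the fluctuation effect under study. A gap between the GPE and eGPE predictions at one lattice spacing therefore does not by itself establish a failure of the eGPE.

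Our results are perturbative, and they can be tested directly. Adding $-3\kappa_3n^2$ to the eGPE potential should reproduce the lattice part of the deviation. Conversely, simulations with Eq. (9) should show a much weaker dependence on $\delta_s$ and isolate the physical corrections. The same counterterms apply to smooth droplet and supersolid profiles, whose stability relies on the LHY term.

## Appendix A: Derivation of the matching formula

### 1. One-loop functional and power counting

Write $f=\sqrt n$ and choose the potential for which $f$ solves the GPE. Define

$$
h=\hat t+W,\qquad W=-(\hat tf)/f,\qquad X=f\hat Vf .
$$

The first-order correction to a Legendre transform equals the correction to the grand potential in this potential. Gaussian integration of Eq. (2) therefore gives

$$
F_L=F_{\rm GP}+\frac{\delta g}{2}\int n^2+\frac T2\sum_z{\rm Tr}\ln\delta_\tau\begin{pmatrix}\zeta+h+X&X\\X&\zeta^*+h+X\end{pmatrix}.\tag{A1}
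$$

Here $\zeta=(z-1)/\delta_\tau$, and $z$ runs over the $N_\tau$th roots of unity, with $N_\tau=1/T\delta_\tau$. The phase zero mode is omitted in both theories.

Split the loop momentum smoothly at a fixed scale $Q$ that is large compared with $\sqrt{gn}$, $\sqrt T$ and the inverse length scales of $n$. Below $Q$, the lattice and continuum differ only through the time step, that is, by $O(\delta_\tau)=O(\delta_s^2)$. The same is true of the exponentially decaying thermal factors above $Q$. In the remaining part we may replace the frequency sum by an integral and expand in $X$, $W$ and gradients.

For $|b|,|b'|<1$, the average of $\ln|z-b|$ over the unit circle vanishes, and that of $[(z-b)(z^{-1}-b')]^{-1}$ is $(1-bb')^{-1}$. The expansion thus starts at second order in $X$. In the eigenbasis of $h$,

$$
F^{(2)}=-\frac12\sum_{ab}|X_{ab}|^2\,\mathcal G(h_a,h_b),\qquad \mathcal G(t,t')=\frac1{t+t'-\delta_\tau tt'},\tag{A2}
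$$

with $\mathcal G(t,t)=G$.

A term with $j\ge2$ factors of $X$, $l$ factors of $W$ and $s$ gradients has an integrand of order $q^{-p}$, where $p=2j+2l+s-2$. Its lattice error has two sources. The region outside $B$ is missing, which contributes $O(\delta_s^{p-3})$. Inside $B$, the integrand is modified by a relative amount $O(\delta_s^2q^2)$. This contributes $O(\delta_s^{p-3})$ for $p<5$ and $O(\delta_s^2)$ for $p>5$. Consequently:

- The $p=2$ term is $-\frac12\int n^2\int_qV^2G$ and is cancelled by Eq. (3).
- Terms with odd $p$ vanish under $\mathbf q\to-\mathbf q$.
- Terms with $p\ge6$ have errors $O(\delta_s^2)$.

Only $p=4$ remains, with $(j,l,s)=(3,0,0)$, $(2,1,0)$ or $(2,0,2)$.

### 2. The three terms

Define $R=-\frac12\partial_tG=(1-\delta_\tau t)G^2$. Without gradients, $W$ and the diagonal blocks of $X$ shift $t\to t+W+v$ in $-\frac12v^2G$. The first two terms therefore have the integrands

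$$
n^3V^3R\qquad\text{and}\qquad Wn^2V^2R.\tag{A3}
$$

Using $W=\nabla^2f/2f$ and integrating by parts gives $\int Wn^2=-\frac38\int(\nabla n)^2$.

The third term is quartic in $f$ and contains two gradients. By reflection symmetry, it is a combination of the $\int(\partial_\alpha n)^2$. To find the coefficients, take $f=\sqrt n\,(1+\lambda e^{i\mathbf k\cdot\mathbf r}+{\rm c.c.})$ with $\mathbf k=k\mathbf e_\alpha$, so that $(\partial_\alpha n)^2$ averages to $8n^2k^2|\lambda|^2$.

Then $X$ has elements $n\lambda(V+V')$ between $\mathbf q$ and $\mathbf q'=\mathbf q+\mathbf k$. Its diagonal changes by $n|\lambda|^2(V_{\mathbf q+\mathbf k}+V_{\mathbf q-\mathbf k})$. Equation (A2) gives the energy density $-n^2|\lambda|^2\int_q\Phi$, where

$$
\Phi(\mathbf q,\mathbf q')=(V+V')^2\,\mathcal G(t,t')+VV'(G+G').\tag{A4}
$$

Since $\Phi$ is symmetric and periodic, the $k^2$ term of $\int_q\Phi$ is $-\frac12k^2\int_q\partial_\alpha\partial'_\alpha\Phi$ at $\mathbf q'=\mathbf q$. Only first derivatives in each argument appear. The kinks of $t$ and $V$ at the zone faces therefore give no surface term at this order, and they contribute only $O(\delta_s^2|k|^3)$.

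At coinciding arguments,

$$
\partial_t\mathcal G=-R,\qquad \partial_t\partial_{t'}\mathcal G=G^3[1+(1-\delta_\tau t)^2].
$$

The integrand multiplying $(\partial_\alpha n)^2$ is $\frac1{16}\partial_\alpha\partial'_\alpha\Phi$ plus the contribution of $W$:

$$
\Gamma_\alpha=\tfrac14G(\partial_\alpha V)^2-\tfrac34Rq_\alpha V\partial_\alpha V+\tfrac14G^3[1+(1-\delta_\tau t)^2]q_\alpha^2V^2-\tfrac38RV^2.\tag{A5}
$$

For any integrand $I$, let $\mathcal D[I]$ be its continuum integral (all momenta, $\delta_\tau=0$) minus its lattice integral. The difference is taken under the integral sign. For $I=V^3R$ and $I=\Gamma_\alpha$ it is integrable at $q=0$, so removing the lower limit $Q$ costs only $O(\delta_s^2)$. This establishes Eq. (5), with

$$
\kappa_3=\mathcal D[V^3R],\qquad \kappa_\alpha=\mathcal D[\Gamma_\alpha].\tag{A6}
$$

Equation (6) follows from the identity $R=q^{-4}-\delta_\tau^2/[16(1-\delta_\tau t/2)^2]$.

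### 3. Other lattice kernels

The argument also holds for a continuous, piecewise smooth, reflection-symmetric periodic kernel $V_L=V+O(\delta_s^2q^2)$, apart from the usual singularity at $q=0$. One uses $V_L$ in Eq. (3) and in the lattice integrands of Eq. (A6).

If $V_L$ is simulated but $V$ is used in Eq. (3), the $p=2$ term no longer cancels. The scattering length is then shifted according to $4\pi\,\delta a=-\int_{q\in B}(V_L^2-V^2)G$, which is of order $1/\delta_s$.

## Appendix B: Sign and value of $\kappa_3$

The weights in Eq. (6) have cubic symmetry, so we may average $V^3$ over the three choices of dipole axis. Let $d_\alpha=3\hat q_\alpha^2-1$, which satisfy $\sum_\alpha d_\alpha=0$ and $d_\alpha\ge-1$. The average is

$$
\overline{V^3}/g^3=1+\varepsilon_{dd}^2\sum_\alpha d_\alpha^2+\varepsilon_{dd}^3\,d_xd_yd_z.\tag{B1}
$$

If the product is negative, exactly one factor is negative, say $-c$ with $c\le1$. Then $d_xd_yd_z\ge-c^3/4$ and $\sum d_\alpha^2\ge3c^2/2$. Hence $\overline{V^3}\ge g^3$ for $\varepsilon_{dd}\le6$, which proves positivity.

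The first integral in Eq. (6) equals $\langle V^3/\Lambda\rangle/2\pi^2$, where $\Lambda=\pi/(\delta_s\max_\alpha|\hat q_\alpha|)$. Parametrize a face of the zone by $\hat{\mathbf q}=(x,y,1)/r$, with $r^2=1+x^2+y^2$. The integral becomes

$$
\frac{3\delta_s}{\pi^4}\iint\frac{\overline{V^3}}{r^4},
$$

where $\iint$ runs over $0\le x,y\le1$. In these variables,

$$
\sum d_\alpha^2=6-18P_2,\qquad d_xd_yd_z=2-9P_2+27P_3,
$$

with $P_2=(x^2+y^2+x^2y^2)/r^4$ and $P_3=x^2y^2/r^6$.

Differentiating

$$
\iint\frac1{(c+x^2+y^2)^2}=\frac{\arctan(1/\sqrt{1+c})}{c\sqrt{1+c}}
$$

at $c=1$ gives

$$
\iint r^{-4}=\theta,\qquad\iint r^{-6}=\frac{5\theta}8+\frac1{24},\qquad\iint r^{-8}=\frac{43\theta}{96}+\frac{37}{864}.
$$

Integrating by parts once in each variable gives

$$
\iint\frac{x^2y^2}{r^8}=\frac\theta{48}-\frac1{432},\qquad\iint\frac{x^2y^2}{r^{10}}=\frac{7\theta}{768}-\frac5{20736}.
$$

Thus $\iint P_2/r^4=19\theta/96-1/288$, and Eq. (7) follows. The same constant $\theta$ appears in the known effective range $24\theta\delta_s/\pi^3\approx0.337\,\delta_s$ of this lattice for contact interactions [10].

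## Appendix C: Uniform gas

For constant $n$, the determinant in Eq. (A1) is $A-2b\,{\rm Re}\,z$, with $b=1-\delta_\tau(t+v)$ and $A=1+b^2-\delta_\tau^2v^2$. The average of its logarithm over the unit circle is $2\ln[(\sqrt{A-2b}+\sqrt{A+2b})/2]$. With $E=\sqrt{t(t+2v)}$, the one-loop energy per mode at $T=0$ is therefore

$$
e=\frac1{\delta_\tau}\ln\Big[\frac{\delta_\tau E}2+\sqrt{\Big(1-\frac{\delta_\tau t}2\Big)\Big(1-\frac{\delta_\tau t}2-\delta_\tau v\Big)}\Big]+\frac{v^2G}2.\tag{C1}
$$

For $\delta_\tau\to0$, this gives $n^2\partial_n^2e=(v^2/q^2)[1-(1+4v/q^2)^{-3/2}]$. Integration over all momenta reproduces Eq. (10). Integration over $q>\Lambda$ gives

$$
K-K_L=\frac1{2\pi^2}\Big\langle V^2\Big[\frac{\Lambda^2+8v}{\sqrt{\Lambda^2+4v}}-\Lambda\Big]\Big\rangle=\frac{3n}{\pi^2}\Big\langle\frac{V^3}{\Lambda}\,\rho\Big(\frac{4v}{\Lambda^2}\Big)\Big\rangle.\tag{C2}
$$

The function $\rho$ is decreasing with $\rho(0)=1$, and $4v/\Lambda^2\le y_*$. This proves Eq. (11) when $V\ge0$.

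For $\varepsilon_{dd}>1$, the imaginary parts of $K$ and $K_L$ come from inside the zone and cancel. Directions with $V<0$ have $\rho>1$, so they respect the upper bound. For the parameters of Table I, they contribute less than 0.3% of $\langle V^3/\Lambda\rangle$ in magnitude, and $\rho-\rho(y_*)<0.22$ there. They therefore change the lower bound by less than $10^{-3}$.

The term of Eq. (C1) linear in $\delta_\tau$ is $-\delta_\tau(t+v-E)^2/8$. Substituting $q=2\sqrt v\sinh\vartheta$ gives the energy density $-4\delta_\tau\langle v^{7/2}\rangle/105\pi^2$. This changes $K$ by a fraction of at most $\delta_\tau gn(1+2\varepsilon_{dd})/6$, which is 1.3% for $\sigma=0.1$ and $\ell=0.455$.

## Appendix D: Roton threshold beyond the LDA

### 1. In-plane gradient term

As an input we need the continuum one-loop correction $Z$ to the coefficient of the quantum pressure. For contact interactions it was obtained by Andersen and Braaten [18].

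Modulate $f$ as in App. A, and let $S=t/E$. Perturbation theory in $X$ gives, up to a $k$-independent counterterm, the energy density

$$
|\lambda|^2\int_q\Big[\frac{S-1}2(v_{\mathbf q+\mathbf k}+v_{\mathbf q-\mathbf k})-\frac{(v_++v_-)^2S_+S_-}{E_++E_-}\Big],\tag{D1}
$$

where $\pm$ refers to $\mathbf q\pm\mathbf k/2$. Since $W$ is already $O(k^2)$, it enters through $\int W\tilde n$, with the local depletion $\tilde n=\langle v^{3/2}\rangle/3\pi^2$. This adds $-2\tilde nk^2|\lambda|^2$. We write the total $k^2$ term as $Znk^2|\lambda|^2$.

Let primes denote $\hat{\mathbf k}\cdot\nabla_q$. The $k^2$ coefficient of the integrand in Eq. (D1) is

$$
\frac{v''}2\Big(S-1-\frac{vS^2}E\Big)+\frac{v^2S^2}{4E}\Big[\frac{E''}E-2(\ln S)''\Big].\tag{D2}
$$

Set $w=\ln(v/t)$ and $y^2=1-S^2$. Then $(\ln S)'=-y^2w'/2$ and $E=t/S$, so the square bracket equals

$$
\tfrac32y^2w''+\big(\tfrac32y^2-\tfrac54y^4\big)w'^2+y^2w'\,t'/t+t''/t .
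$$

At fixed direction, each derivative scales as $1/q$. The radial integral follows from $dq=2\sqrt v\,dS/y^3$, $vS^2/E=Sy^2/2$ and $\int_0^1(S-1)\,dS/y^3=-1$. With $c=\hat{\mathbf k}\cdot\hat{\mathbf q}$ and derivatives taken at $q=1$,

$$
Z=\frac1{\pi^2n}\Big\langle v^{3/2}\Big[-\frac{3v''}{4v}+\frac18\Big(\frac{w''}2+\frac{w'^2}4+\frac{2cw'}3+2\Big)-\frac23\Big]\Big\rangle.\tag{D3}
$$

For contact interactions, $w'=-2c$ and $w''=4c^2-2$. This gives $Z=-\frac{34}9\sqrt{na^3/\pi}$, in agreement with Ref. [18].

For $\varepsilon_{dd}=1$ and $\mathbf k\perp\mathbf e_z$, we have $v=3gnu^2$, $v''/v=8c^2-2$, $w'=-4c$ and $w''=8c^2-4$. The bracket in Eq. (D3) becomes $5/6-16c^2/3$, and the azimuthal average of $c^2$ is $(1-u^2)/2$. Hence

$$
Z=-\frac{(3gn)^{3/2}}{72\pi^2n}.\tag{D4}
$$

### 2. Shift of the threshold

At leading order in $\eta$, the slab has $n=n_0(1-x^2)$, where $x=z/R_z$ and $R_z^2=6gn_0/\omega_z^2$. For a perturbation $\varphi(x)e^{iky}$ with $k^2\sim\omega_z$, one has $k_z^2/k^2=O(\eta)$. The mean-field Hessian reduces to

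$$
\mathcal H_0=\frac{k^2}{4n}-\frac{3g}{k^2}\partial_z^2-g(\varepsilon_{dd}-1),\qquad\varphi(\pm1)=0.\tag{D5}
$$

Define $m_s=\int_{-1}^1(1-x^2)^s\varphi^2dx$ and $D=\int_{-1}^1(\partial_x\varphi)^2dx$. The lowest eigenvalue, minimized over $k$, is $g(\varepsilon_c-\varepsilon_{dd})$, with

$$
\varepsilon_c-1=\eta\min_\varphi\frac{\sqrt{m_{-1}D/2}}{m_0},\qquad k^2=\omega_z\sqrt{2D/m_{-1}}.
$$

By Eqs. (5), (7), (10) and (D4) at $\varepsilon_{dd}=1$, the one-loop terms add to $\mathcal H_0$

$$
K+\frac{Zk^2}{4n}-6\kappa_3n=K\Big[1-\frac{k^2}{288\,gn}-0.627\,\delta_s\sqrt{gn}\Big].
$$

Since $K\propto\sqrt n$, first-order perturbation theory yields

$$
\mathcal F=1-\frac{k^2}{288\,\omega_z}\frac{m_{-1/2}}{m_{1/2}}\,\eta-0.627\,\frac{m_1}{m_{1/2}}\,\ell.\tag{D6}
$$

The omitted contributions are as follows:

- Gradients along $z$, fourth-order in-plane gradients and the dependence of $Z$ on $\varepsilon_{dd}$ are $O(\eta^2\ln\eta)$ or smaller. The logarithm can arise from loop momenta $k\ll q\ll\sqrt{gn_0}$.
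- The edge layer has relative width $\eta^{2/3}$. As $K\varphi^2\propto(1-x^2)^{5/2}$ there, it contributes $O(\eta^{7/3})$.
- Modes that resolve the confinement have density $k^2/R_z$ and energy of order $\omega_z$. They contribute $O(\eta^3)$ at fixed $\omega_{\rm rot}/\omega_z>0$.
- The LHY change of the profile is a relative $O(\eta)$ effect and is shared with the eGPE. The lattice change of the profile and the $\kappa_\alpha$ terms contribute $O(\eta\ell)$.

We evaluate Eq. (D6) with the trial functions $\varphi=(1-x^2)(1-bx^2)$:

| $b$ | $(\varepsilon_c-1)/\eta$ | $k^2/\omega_z$ | $m_{-1/2}/m_{1/2}$ | $m_1/m_{1/2}$ |
|---|---|---|---|---|
| 0 | 1.25 | 2 | 1.20 | 0.931 |
| 0.40 (optimal) | 1.22 | 2.04 | 1.16 | 0.942 |

The coefficients of $\eta$ and $\ell$ change by only about 1% between the two rows. The second row gives Eq. (12).

## References

[1] L. Santos, G. V. Shlyapnikov, and M. Lewenstein, Phys. Rev. Lett. **90**, 250403 (2003).

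[2] L. Chomaz et al., Nat. Phys. **14**, 442 (2018).

[3] D. Petter et al., Phys. Rev. Lett. **122**, 183401 (2019).

[4] R. Schützhold, M. Uhlmann, Y. Xu, and U. R. Fischer, Int. J. Mod. Phys. B **20**, 3555 (2006); A. R. P. Lima and A. Pelster, Phys. Rev. A **84**, 041604 (2011).

[5] F. Wächtler and L. Santos, Phys. Rev. A **93**, 061603 (2016); R. N. Bisset, R. M. Wilson, D. Baillie, and P. B. Blakie, Phys. Rev. A **94**, 033619 (2016).

[6] P. Heinen, W. Kirkby, L. Chomaz, and T. Gasenzer, arXiv:2504.18709.

[7] K. Symanzik, Nucl. Phys. B **226**, 187 (1983).

[8] P. Arnold and G. D. Moore, Phys. Rev. E **64**, 066113 (2001).

[9] C. Mora and Y. Castin, Phys. Rev. A **67**, 053615 (2003).

[10] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012); **86**, 053633 (2012).

[11] E. Braaten, H.-W. Hammer, and S. Hermans, Phys. Rev. A **63**, 063609 (2001).

[12] A. Masaki-Kato, Y. Motoyama, and N. Kawashima, arXiv:2112.10301.

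[13] J. Kumlin, K. Jachymski, and H. P. Büchler, arXiv:1901.02829.

[14] T. G. Kiely, E. C. McGarrigle, and G. H. Fredrickson, arXiv:2508.11057.

[15] K. L. Ng, M. B. Kruk, and P. Deuar, arXiv:2603.02152.

[16] E. Aybar and M. Ö. Oktel, Phys. Rev. A **99**, 013620 (2019); J. Sánchez-Baena et al., Nat. Commun. **14**, 1868 (2023).

[17] T. T. Wu, Phys. Rev. **115**, 1390 (1959).

[18] J. O. Andersen and E. Braaten, Phys. Rev. A **60**, 2330 (1999).
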